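\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setting}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WE}{\emph{WeightedEmbedding}}

\begin{document}

\title{A short proof of the packing theorem for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, B\"ottcher, Hladk\'y and Piguet proved that $D$-degenerate graphs with at most $n$ vertices each, maximum degree at most $cn/\log n$, and at most $(1-\gamma)\binom n2$ edges in total pack into $K_n$. We give a short proof, which also covers quasirandom hosts and allows $c=(\gamma/2)^{500D}$. It uses a random greedy algorithm in which unused vertices and edges carry weights, updated so that errors do not compound. The only results assumed are Freedman's inequality and Hall's theorem.
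\end{abstract}

\maketitle

\section{Introduction}

Graphs $G_1,\dots,G_k$, the \emph{guests}, \emph{pack} into a \emph{host} graph $H$ if $H$ contains pairwise edge-disjoint copies of them. We are concerned with packings in which the guests may be spanning and almost all edges of the host are used.

Much of the work on such packings was prompted by Ringel's conjecture~\cite{Ringel} and the Tree Packing Conjecture of Gy\'arf\'as~\cite{GL}, both of which ask for decompositions of complete graphs into large trees. B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} proved approximate versions for trees of bounded degree. Keeping the degrees bounded, Messuti, R\"odl and Schacht~\cite{MRS} extended this to minor-closed families, Ferber, Lee and Mousset~\cite{FLM} to spanning graphs from separable families, and Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} to arbitrary graphs. In another direction, Ferber and Samotij~\cite{FS} packed almost spanning trees of maximum degree $O(n/\log n)$.

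A graph is \emph{$D$-degenerate} if its vertices can be ordered so that none has more than $D$ earlier neighbours. For complete hosts, the results above are all contained in the following theorem of Allen, B\"ottcher, Hladk\'y and Piguet~\cite[Theorem~2]{ABHP}. We state it with the value of $c$ that our proof gives.

\begin{thm}\label{thm:main}
Let $D\ge1$ be an integer, let $0<\gamma<1$, and put $c=(\gamma/2)^{500D}$. If $n$ is sufficiently large, then every family of $D$-degenerate graphs, each with at most $n$ vertices and maximum degree at most $cn/\log n$, and with at most $(1-\gamma)\binom n2$ edges in total, packs into $K_n$.
\end{thm}

The proof in~\cite{ABHP} is a long analysis of a random greedy algorithm, and it is the starting point of the perfect packing results in~\cite{ABCT,ABCHPT}. Ehard and Joos~\cite{EJ} found a short proof of the theorem of~\cite{KKOT}, which concerns bounded degrees, but we know of no other proof of Theorem~\ref{thm:main}. The purpose of this paper is to give a short one. Like the original, it applies to quasirandom hosts as well (Theorem~\ref{thm:tech}).

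\subsection*{Proof outline and organisation of the paper}
We keep the plan of~\cite{ABHP}. The guests are embedded one after another, each vertex by vertex in a degeneracy order, and a small independent set is placed last by means of a perfect matching.

In~\cite{ABHP} each vertex goes to a uniformly random available position. Irregularities in what remains of the host then bias the next choice, and the bias creates further irregularities. This feedback occurs both within one embedding and from one guest to the next. Controlling it takes two growing sequences of error terms, two-sided estimates for the probability that a given vertex, edge or star is used, and a separate reservoir of edges for the matchings.

We avoid the feedback by giving each unused object a weight $w$. If a step of the algorithm uses the object with probability $q$, then its new weight is
\begin{equation}\label{eq:rule}
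 w'=\begin{cases}0&\text{if the object is used,}\\ w/(1-q)&\text{otherwise.}\end{cases}
\end{equation}
This rule has two properties. First, $\E w'=w$ \emph{whatever the value of $q$}, so inaccuracies in $q$ do not make weighted counts drift. Second, an object which survives has $1/w'=1/w-q/w$, so an \emph{upper} bound on $q/w$ is enough to keep the weights bounded. We apply the rule twice: to host edges, with one step for each guest, and to host vertices, with one step for each guest vertex. All error parameters stay fixed throughout, and no reservoir is needed.

The rule itself is not new. Reweighting which preserves expectations is familiar from Johansson's colouring argument (see~\cite[Chapter~13]{MR}). The closest precedent is the work of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW1,BSVW2} on online edge colouring. They divide by observed survival probabilities and apply Freedman's inequality to the resulting martingales, and we borrow this idea from them. From~\cite{ABHP} we take, besides the plan above, the reduction in Section~\ref{sec:reduce} and the diet and cover conditions, of which we use weighted forms. Random embeddings which use all host edges about equally often are central to both~\cite{KKOT} and~\cite{ABHP}. No result of these papers is assumed.

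Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:reduce} reduces Theorem~\ref{thm:main} to a statement about quasirandom hosts. In Section~\ref{sec:pack} we deduce that statement from a lemma on embedding a single guest. This lemma is proved in Sections~\ref{sec:embed} and~\ref{sec:complete}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
The expression $y\pm z$ stands for a number in $[y-z,y+z]$, and logarithms are natural. We write $N_H(S)$ for the set of common neighbours of $S$ in $H$, with $N_H(\emptyset)=V(H)$. In a graph on $[n]=\{1,\dots,n\}$, the \emph{left-neighbours} of $x$ are its neighbours smaller than $x$, and they form the set $N^-(x)$. If $\phi$ is an embedding of $G$, then $\phi(G)$ is the resulting copy of $G$.

\subsection{Probability}
All our probability spaces are finite. We use Freedman's inequality in the following form.

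\begin{thm}[{\cite[Proposition~2.1]{Freedman}}]\label{thm:freedman}
Let $W_1,\dots,W_k$ be martingale differences with respect to a filtration $(\cF_i)$. Suppose that we always have $|W_i|\le A$ for all $i$ and $\sum_i\E(W_i^2\mid\cF_{i-1})\le\sigma^2$. Then for all $\lambda>0$,
\[
 \PP\Big(\Big|\sum_iW_i\Big|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sigma^2+2A\lambda}\Big).
\]
\end{thm}

\subsection{Random perfect matchings}
The next lemma is a standard switching argument. For related statements see~\cite{KKOT} and~\cite[Section~4]{PSSS}.

\begin{lem}\label{lem:match}
Let $0<\kappa<1$ and $m\ge2\kappa^{-3}$. Let $B$ be a bipartite graph with parts $I$ and $U$ of size $m$ and with minimum degree at least $2\kappa m$. Suppose that $e(X,Y)\ge3\kappa^3m^2$ for all $X\subseteq I$ and $Y\subseteq U$ with $|X|,|Y|\ge\kappa m$. Then $B$ has a perfect matching, and a uniformly random perfect matching contains any given $k\le2$ edges with probability at most $(2\kappa^3m)^{-k}$.
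\end{lem}

\begin{proof}
If there is no perfect matching, Hall's theorem gives $X\subseteq I$ and $Y\subseteq U$ with $|X|+|Y|>m$ and $e(X,Y)=0$. Both sets are non-empty, so by the minimum degree both have size at most $m-2\kappa m$. Hence both have size more than $2\kappa m$, a contradiction.

Now let $F$ consist of at most one edge, and let $xv$ be an edge disjoint from $F$, with $x\in I$. Take a perfect matching $M\supseteq F\cup\{xv\}$, and write $M(z)$ for the partner of $z$. Let $X=M(N_B(x))$ and $Y=M(N_B(v))$, in both cases omitting the vertices of $F\cup\{xv\}$. Then $|X|,|Y|\ge\kappa m$, so at least $3\kappa^3m^2-m\ge2\kappa^3m^2$ edges $x'v'\notin M$ have $x'\in X$ and $v'\in Y$. For each of them, replacing
\[
 xv,\quad x'M(x'),\quad M(v')v'\qquad\text{by}\qquad xM(x'),\quad x'v',\quad M(v')v
\]
gives a perfect matching $M'\supseteq F$. We can recover $M$ from $M'$ and the edge $x'v'$, which is one of the $m$ edges of $M'$. So at most a $(2\kappa^3m)^{-1}$-fraction of the perfect matchings containing $F$ also contain $xv$. Applying this $k$ times proves the lemma.
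\end{proof}

\section{Reducing the main theorem}\label{sec:reduce}

The following constants are fixed for the rest of the proof.

\begin{setting}\label{set}
Given an integer $d\ge1$ and $0<\gamma<1$, let
\[
 L=2d+1,\qquad K=2/\gamma,\qquad Q=100K^L,\qquad \delta=Q^{-5},\qquad \alpha=Q^{-11}.
\]
Let $n$ be sufficiently large in terms of $d$ and $\gamma$, and let
\[
 \Delta=Q^{-36}n/\log n,\qquad m=\lceil\delta n\rceil,\qquad T=n-m,\qquad I=[n]\setminus[T].
\]
A graph on $[n]$ is \emph{admissible} if its maximum degree is at most $\Delta$, every vertex has at most $d$ left-neighbours, and $I$ is an independent set.
\end{setting}

Note that $Q\ge800d$, that $KL$ and $dK^d$ are at most $K^L=Q/100$, and that an admissible graph has at most $dn$ edges. Constants implicit in $O(\cdot)$ depend only on $d$ and $\gamma$.

\begin{thm}[Main technical result]\label{thm:tech}
In Setting~\ref{set}, let $\gamma\le p\le1$, and let $H$ be an $n$-vertex graph with $|N_H(S)|=(1\pm\alpha/2)p^{|S|}n$ for every set $S$ of at most $L$ vertices. If $G_1,\dots,G_{s^*}$ are admissible, $s^*\le2n$, and $\sum_se(G_s)\le(p-\gamma)\binom n2$, then $G_1,\dots,G_{s^*}$ pack into $H$.
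\end{thm}

Taking $d=D$, we see that this contains the result on quasirandom hosts in~\cite[Theorem~11]{ABHP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:tech} with $d=2D$, $H=K_n$ and $p=1$. Here $Q\le K^{12D}$, so $cn/\log n\le\Delta$.

Delete all isolated vertices of the guests. As long as two guests have at most $n/4$ edges each, and hence at most $n/2$ vertices each, replace them by their disjoint union. Afterwards all guests but at most one have more than $n/4$ edges, so there are at most $2n$ of them. Add isolated vertices until each has exactly $n$ vertices. It suffices to pack the new family.

Each guest has at most $Dn$ edges, so at least $n/(2D+1)$ of its vertices have degree at most $2D$. The guest is $(D+1)$-colourable, so these vertices include an independent set of size at least $n/((2D+1)(D+1))\ge m$. Move $m$ vertices of this set to the end of a degeneracy order. With this labelling the guest is admissible.
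\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:pack}

Let $V=V(H)$. We record the unused edges of $H$ by weights, which we require to resemble the constant weight~$1$ in the following sense.

\begin{defn}[balanced weighting]
A \emph{weighting} is a symmetric function $a\colon V\times V\to\{0\}\cup[1,K]$ with $a(v,v)=0$ for all $v$. Its \emph{support} is the graph on $V$ formed by the pairs of positive weight. For $S\subseteq V$ let $a(S,v)=\prod_{u\in S}a(u,v)$. The weighting is \emph{balanced} if
\[
 \sum_{v\in V}a(S,v)=(1\pm\alpha)n\qquad\text{whenever }|S|\le L.
\]
\end{defn}

Our main lemma provides the upper bound which the rule~\eqref{eq:rule} needs.

\begin{lem}[Embedding lemma]\label{lem:embed}
Let $a$ be a balanced weighting and let $G$ be admissible. There is a random embedding $\phi$ of $G$ into the support of $a$ such that, for all distinct $u,v\in V$,
\begin{enumerate}[label=\textup{(\alph*)}]
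\item\label{e:edge} $uv$ is an edge of $\phi(G)$ with probability at most $a(u,v)\big(2e(G)+\gamma n/4\big)/n^2$;
\item\label{e:codeg} the expected number of common neighbours of $u$ and $v$ in $\phi(G)$ is $O(1/\log n)$.
\end{enumerate}
\end{lem}

All our concentration estimates are instances of the next lemma.

\begin{lem}\label{lem:conc}
Let $X_0,\dots,X_k$ be adapted to a filtration $(\cF_i)$, and let $Y_i=X_i-X_{i-1}$. Suppose that, for some constant $b$, we always have
\[
 \max_i|Y_i|\le Q^6\Delta,\qquad \sum_i\E\big(|Y_i|\bigm|\cF_{i-1}\big)\le Q^6n,\qquad \sum_i\big|\E(Y_i\mid\cF_{i-1})\big|\le b.
\]
Then $X_k=X_0\pm(b+\alpha n/4)$ with probability at least $1-n^{-L-2}$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:freedman} to $W_i=Y_i-\E(Y_i\mid\cF_{i-1})$, with $A=2Q^6\Delta$, $\sigma^2=Q^{12}\Delta n$ and $\lambda=\alpha n/4$. We have
\[
 \frac{\lambda^2}{2\sigma^2+2A\lambda}\ge\frac{\alpha^2n}{48Q^{12}\Delta}=\frac{Q^2\log n}{48}\ge(L+3)\log n.\qedhere
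\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Let $a_0$ give weight $1/p$ to the edges of $H$ and weight $0$ to all other pairs. This is a weighting, and $\sum_va_0(S,v)=(1\pm\alpha/2)n$ whenever $|S|\le L$.

We proceed in stages $s=1,\dots,s^*$. If $a_{s-1}$ is not balanced, we halt. Otherwise we sample the random embedding $\phi_s$ which Lemma~\ref{lem:embed} provides for $a_{s-1}$ and $G_s$. Let $q_s(u,v)$ be the probability, given the earlier stages, that $\phi_s$ uses the edge $uv$. By Lemma~\ref{lem:embed}\ref{e:edge} we have $q_s(u,v)\le KL/n\le Q/n$. Set
\[
 a_s(u,v)=\frac{\one[uv\text{ is not an edge of }\phi_s(G_s)]}{1-q_s(u,v)}\,a_{s-1}(u,v).
\]
A used edge has weight $0$ from then on, so if we never halt, we obtain the required packing.

\emph{The weights stay bounded.} If $a_s(u,v)>0$, then $a_s(u,v)\ge1/p\ge1$, and Lemma~\ref{lem:embed}\ref{e:edge} gives
\[
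 \frac1{a_s(u,v)}=p-\sum_{i\le s}\frac{q_i(u,v)}{a_{i-1}(u,v)}
 \ge p-\sum_{i\le s}\frac{2e(G_i)+\gamma n/4}{n^2}\ge p-(p-\gamma)-\frac\gamma2=\frac1K.
\]
So, by induction, every $a_s$ is a weighting.

\emph{The weightings stay balanced.} Fix $S$ with $|S|\le L$, and let $X_s=\sum_{v\notin S}a_s(S,v)$, kept constant once we halt. (Vertices $v\in S$ have $a_s(S,v)=0$.) Condition on the first $s-1$ stages, and suppose that stage $s$ is carried out. For $v\notin S$ let $\nu_v$ be the number of edges of $\phi_s(G_s)$ between $v$ and $S$, and let $r_v=\E\nu_v=\sum_{u\in S}q_s(u,v)\le Q^2/n$. Then
\[
 X_s-X_{s-1}=\sum_{v\notin S}a_{s-1}(S,v)(\rho_v-1),\qquad\text{where}\qquad
 \rho_v=\frac{\one[\nu_v=0]}{\prod_{u\in S}\big(1-q_s(u,v)\big)}.
\]
The denominator of $\rho_v$ is $1-r_v+O(n^{-2})$. We have $|\rho_v-1|\le\nu_v+2r_v$, $a_{s-1}(S,v)\le Q$ and $\sum_v\nu_v\le L\Delta$. Hence
\[
 |X_s-X_{s-1}|\le Q(L\Delta+2Q^2)\le Q^6\Delta\qquad\text{and}\qquad\E|X_s-X_{s-1}|\le3Q^3.
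\]
Next, $1-\nu_v\le\one[\nu_v=0]\le1-\nu_v+\binom{\nu_v}2$, and so $|\E\rho_v-1|\le O(n^{-2})+2\E\binom{\nu_v}2$. The sum $\sum_v\binom{\nu_v}2$ counts common neighbours in $\phi_s(G_s)$ of pairs of vertices of $S$. By Lemma~\ref{lem:embed}\ref{e:codeg}, it follows that $|\E(X_s-X_{s-1})|=O(1/\log n)$.

Since $s^*\le2n$, Lemma~\ref{lem:conc} applies with $b=\alpha n/4$. Thus $X_{s^*}=X_0\pm\alpha n/2=(1\pm\alpha)n$ with probability at least $1-n^{-L-2}$. There are at most $n^L$ sets $S$, so with positive probability this holds for all of them. In that event the last weighting we constructed is balanced, which means that we did not halt.
\end{proof}

\section{Embedding all but the last vertices}\label{sec:embed}

It remains to prove Lemma~\ref{lem:embed}, so fix a balanced weighting $a$ and an admissible graph $G$. In this section we embed the vertices $1,\dots,T$, in this order. At \emph{time $t$}, when $\phi$ is defined on $[t]$, let $U_t=V\setminus\phi([t])$ and
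\[
 g_t(x,v)=a\big(\phi(N^-(x)\cap[t]),v\big)\qquad\text{for }x\in[n]\text{ and }v\in V.
\]
Thus $g_0\equiv1$, and $g_t(x,v)\in\{0\}\cup[1,K^d]$. Once all left-neighbours of $x$ are embedded this value no longer changes, and we call it $g(x,v)$. It is positive exactly when the support of $a$ joins $v$ to the images of all these neighbours.

\subsection{The algorithm}
The algorithm \WE{} starts with vertex weights $w_0\equiv1$. In step $t=1,\dots,T$ it chooses $\phi(t)$ according to the distribution
\[
 \pi_t(v)=\frac{w_{t-1}(v)\,g(t,v)}{Z_t},\qquad\text{where}\quad Z_t=\sum_{v\in V}w_{t-1}(v)\,g(t,v),
\]
and then updates the weights by the rule~\eqref{eq:rule}:
\[
 w_t(v)=\frac{\one[\phi(t)\ne v]}{1-\pi_t(v)}\,w_{t-1}(v).
\]
Used vertices have weight $0$, so $\phi$ embeds $G[[t]]$ into the support of $a$. After step $t$ the algorithm halts with failure unless the following \emph{diet} and \emph{cover} conditions hold:
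\begin{alignat}{2}
 \sum_{v\in V}w_t(v)\,a(S,v)&=(1\pm2\alpha)n&\qquad&\text{for all $S\subseteq V$ with $|S|\le L$,}\tag{D}\label{D}\\
 \sum_{x\in J}g_t(x,v)&=|J|\pm Q\alpha n&&\text{for all $v\in U_t$ and $J\in\{[T],I\}$.}\tag{C}\label{C}
\end{alignat}
Both hold at time $0$. Time $t$ is \emph{good} if the algorithm reaches it and both conditions hold there. The algorithm \emph{succeeds} if time $T$ is good. Let $\cF_t$ record the first $t$ steps, and put $\eta=2Q\alpha/\delta=2Q^{-5}$.

\begin{lem}\label{lem:good}
Suppose that time $t$ is good.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{g:w} Each $v\in U_t$ has $w_t(v)\le2/\delta$. If $t=T$, then $1/w_T(v)=(1\pm\eta)m/n$.
\item\label{g:step} If $t<T$, then $Z_{t+1}=(1\pm2\alpha)n$ and $\pi_{t+1}(v)=O(1/n)$ for all $v$. In particular, step $t+1$ is well defined.
\item\label{g:mean} If $t<T$, then $\E\big(a(R,\phi(t+1))\bigm|\cF_t\big)=1\pm5\alpha$ for each $R\subseteq U_t$ with $|R|\le2$.
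\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $t$. For $v\in U_t$ the update rule gives
\[
 \frac1{w_t(v)}=1-\sum_{x\le t}\frac{g(x,v)}{Z_x}=1-\frac{1\pm3\alpha}n\sum_{x\le t}g_t(x,v).
\]
By~\eqref{C} with $J=[T]$, the last sum is at most $T+Q\alpha n$, and it equals $T\pm Q\alpha n$ if $t=T$. So $1/w_t(v)$ is at least $m/n-2Q\alpha$, and it equals $m/n\pm2Q\alpha$ if $t=T$. As $2Q\alpha\le\eta m/n$, this proves~\ref{g:w}.

Let $S=\phi(N^-(t+1))$. Part~\ref{g:step} follows from~\ref{g:w} and~\eqref{D} for $S$. A set $R$ as in~\ref{g:mean} is disjoint from $S$, and $|R\cup S|\le d+2\le L$. So by~\eqref{D} the expectation in~\ref{g:mean} is
\[
 \frac{\sum_vw_t(v)\,a(R\cup S,v)}{\sum_vw_t(v)\,a(S,v)}=\frac{1\pm2\alpha}{1\pm2\alpha}=1\pm5\alpha.\qedhere
\]
\end{proof}

\subsection{The diet and cover conditions}

\begin{lem}\label{lem:success}
\WE{} succeeds with probability at least $1-1/n$.
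\end{lem}

\begin{proof}
Fix $S$, and let $X_t$ be the sum in~\eqref{D}, kept constant once the algorithm halts. By the update rule, $X_t$ is a martingale. In step $t$ one weight, of size at most $2/\delta$, drops to $0$, and every other weight $w_{t-1}(v)$ grows by at most $2\pi_t(v)\cdot2/\delta$. Hence $|X_t-X_{t-1}|\le6K^L/\delta\le Q^6$. By Lemma~\ref{lem:conc} with $b=0$, we have $X_T=X_0\pm\alpha n/4=(1\pm2\alpha)n$ with probability at least $1-n^{-L-2}$.

Now fix $v$ and $J$, and let $X_t$ be the sum in~\eqref{C}, kept constant once the algorithm halts or $v$ has been used. Then $X_0=|J|$. If time $t-1$ is good and $v\in U_{t-1}$, then
\[
 X_t-X_{t-1}=\big(a(\phi(t),v)-1\big)A_t,\qquad\text{where}\quad A_t=\sum_{x\in J\colon t\in N^-(x)}g_{t-1}(x,v).
\]
Here $A_t$ is determined by $\cF_{t-1}$, and we have $A_t\le K^{d-1}\Delta$ and $\sum_tA_t\le K^{d-1}e(G)\le dK^{d-1}n$. The factor $a(\phi(t),v)-1$ has absolute value at most $K$, and its conditional mean is $\pm5\alpha$ by Lemma~\ref{lem:good}\ref{g:mean}. So Lemma~\ref{lem:conc} applies with $b=Q\alpha n/2$, and $X_T=|J|\pm Q\alpha n$ with probability at least $1-n^{-L-2}$.

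If the algorithm fails, then one of these at most $n^L+2n$ processes ends outside its stated range. The union bound completes the proof.
\end{proof}

\subsection{The images of two vertices}
For $x\in[n]$ and $u\in V$ define
\[
 f_t(x,u)=\begin{cases}w_t(u)\,g_t(x,u)&\text{if }t<x,\\ n\cdot\one[\phi(x)=u]&\text{if }t\ge x.\end{cases}
\]
One should think of $f_t(x,u)/n$ as the forecast, made at time $t$, of the probability that $x$ is mapped to $u$. We show that a product of two forecasts is almost a supermartingale.

\begin{lem}\label{lem:pair}
Let $x,y\in[n]$ be distinct and let $u,v\in V$ be distinct. Put $\omega=a(u,v)$ if $xy\in E(G)$, and $\omega=1$ otherwise. Then
\[
 \E\big(\one[\text{success}]\,f_T(x,u)\,f_T(y,v)\big)\le(1+6\alpha)^{2d+2}\,\omega.
\]
\end{lem}

\begin{proof}
We may assume that $x<y$. Let $P_0=1$. For $t\ge1$, let $P_t=f_t(x,u)f_t(y,v)$ if step $t$ is carried out, and $P_t=0$ otherwise. Condition on $\cF_{t-1}$. If time $t-1$ is not good, or if $P_{t-1}=0$, then $P_t=0$. In the remaining case we bound the expectation of $P_t/P_{t-1}$.

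Suppose first that $t\notin\{x,y\}$. Let $W\subseteq\{u,v\}$ contain $u$ if $t<x$, and $v$ if $t<y$. Let $R\subseteq W$ contain $u$ if $t\in N^-(x)$, and $v$ if $t\in N^-(y)$. Since $P_{t-1}>0$, we have $W\subseteq U_{t-1}$. By the definitions,
\[
 \frac{P_t}{P_{t-1}}=\frac{\one[\phi(t)\notin W]}{\prod_{z\in W}\big(1-\pi_t(z)\big)}\;a(R,\phi(t)).
\]
If $R=\emptyset$, this has expectation at most $1$, because $1-\sum_{z\in W}\pi_t(z)\le\prod_{z\in W}(1-\pi_t(z))$. There are at most $2d$ steps with $R\ne\emptyset$. In each of them, Lemma~\ref{lem:good}\ref{g:step} and~\ref{g:mean} bound the expectation by $(1+O(1/n))(1+5\alpha)\le1+6\alpha$.

Suppose next that $t=x$. Then $P_t=0$ unless $\phi(x)=u$, which has probability $f_{t-1}(x,u)/Z_t$. In that event the first factor changes from $f_{t-1}(x,u)$ to $n$, and the second is multiplied by $\omega/(1-\pi_t(v))$. So the expectation is
\[
 \frac n{Z_t}\cdot\frac\omega{1-\pi_t(v)}\le(1+6\alpha)\,\omega.
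\]
Finally, if $t=y$, then the first factor does not change, and in the same way the expectation is $n/Z_t\le1+6\alpha$.

Multiplying these bounds over $t=1,\dots,T$ gives $\E P_T\le(1+6\alpha)^{2d+2}\omega$.
\end{proof}

\section{Completing the embedding}\label{sec:complete}

Suppose that \WE{} succeeds, and let $U=U_T$, so that $|U|=|I|=m$. Let $B$ be the bipartite graph joining $x\in I$ to $v\in U$ when $g(x,v)>0$. Since $I$ is independent, every perfect matching of $B$ extends $\phi$ to an embedding of $G$ into the support of $a$. We check that $B$ is suitable for Lemma~\ref{lem:match} by the usual passage from codegrees to edge distribution (as in~\cite{CGW}).

\begin{lem}\label{lem:B}
The graph $B$ satisfies the hypotheses of Lemma~\ref{lem:match} with $\kappa=1/Q$.
\end{lem}

\begin{proof}
By~\eqref{D} at time $T$ and Lemma~\ref{lem:good}\ref{g:w},
\begin{equation}\label{eq:left}
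 \sum_{v\in U}a(S,v)=(1\pm2\eta)m\qquad\text{whenever }|S|\le L.
\end{equation}
In particular $\sum_{v\in U}g(x,v)\ge m/2$ for each $x\in I$. By~\eqref{C} with $J=I$, also $\sum_{x\in I}g(x,v)\ge m/2$ for each $v\in U$. As $g\le Q/100$, the minimum degree of $B$ is at least $2m/Q$.

Let $h=g-1$. If $x,x'\in I$ have no common neighbour in $G$, then $g(x,v)g(x',v)=a(S,v)$, where $S=\phi(N^-(x)\cup N^-(x'))$ has size at most $2d$. So~\eqref{eq:left} gives
\[
 \sum_{v\in U}h(x,v)h(x',v)\le(1+2\eta)m-2(1-2\eta)m+m=6\eta m.
\]
There are at most $d\Delta m=o(m^2)$ other ordered pairs $(x,x')\in I^2$, and for each of them this sum is $O(m)$. Hence, for $X\subseteq I$ and $Y\subseteq U$, the Cauchy--Schwarz inequality gives
\[
 \Big(\sum_{v\in Y}\sum_{x\in X}h(x,v)\Big)^2\le m\sum_{v\in U}\Big(\sum_{x\in X}h(x,v)\Big)^2\le7\eta m^4\le\frac{m^4}{4Q^4}.
\]
If $|X|,|Y|\ge m/Q$, then the sum of $g$ over $X\times Y$ is therefore at least $|X||Y|-m^2/(2Q^2)\ge m^2/(2Q^2)$. Using $g\le Q/100$ again, we get $e(X,Y)\ge3m^2/Q^3$.
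\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Run \WE{}, condition on its success, and extend $\phi$ by a uniformly random perfect matching of $B$. Let $x,y,u,v,\omega$ be as in Lemma~\ref{lem:pair}, and let $j=|\{x,y\}\cap I|$.

Fix a successful run. For $z\in[T]$ and $z'\in V$ we have $\one[\phi(z)=z']=f_T(z,z')/n$. If instead $z\in I$ and $zz'$ is an edge of $B$, then $f_T(z,z')\ge w_T(z')\ge n/(2m)$. The factor $Q^3/(2m)$ which Lemma~\ref{lem:match} assigns to this edge is thus at most $Q^3f_T(z,z')/n$. So, given the run, the probability that $\phi(x)=u$ and $\phi(y)=v$ is at most $Q^{3j}f_T(x,u)f_T(y,v)/n^2$. Averaging over the successful runs, Lemmas~\ref{lem:success} and~\ref{lem:pair} give
\begin{equation}\label{eq:pair}
 \PP\big(\phi(x)=u,\ \phi(y)=v\big)\le\frac{(1+6\alpha)^{2d+2}}{1-1/n}\cdot\frac{Q^{3j}\omega}{n^2}\le(1+Q\alpha)\frac{Q^{3j}\omega}{n^2}.
\end{equation}

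For~\ref{e:edge}, sum~\eqref{eq:pair} over the $2e(G)$ ordered pairs $(x,y)$ with $xy\in E(G)$. At most $2dm$ of them have $j=1$, and none has $j=2$. The result is at most $a(u,v)/n^2$ times
\[
 (1+Q\alpha)\big(2e(G)+2dmQ^3\big)\le2e(G)+2dQ\alpha n+8d\delta Q^3n\le2e(G)+\frac nQ\le2e(G)+\frac{\gamma n}4.
\]
For~\ref{e:codeg}, each common neighbour of $u$ and $v$ in $\phi(G)$ comes from a path $xzy$ in $G$ with $\phi(x)=u$ and $\phi(y)=v$. There are at most $\sum_z\deg(z)^2\le2dn\Delta$ such ordered paths, and by~\eqref{eq:pair} each is mapped in this way with probability $O(n^{-2})$. The expected number is therefore $O(\Delta/n)=O(1/\log n)$.
\end{proof}

\section{Concluding remarks}

\subsection{Constants}
For fixed $D$, the constant $c$ in Theorem~\ref{thm:main} is polynomial in $\gamma$. The one obtained in~\cite[Section~8.1]{ABHP} is doubly exponentially small in $1/\gamma$. The two exponentials there come from the two feedback loops described in the introduction.

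\subsection{Random hosts}
For constant $p$, the random graph $\mathbb G(n,p)$ satisfies the hypothesis of Theorem~\ref{thm:tech} with high probability. The reduction in Section~\ref{sec:reduce} therefore also gives~\cite[Theorem~12]{ABHP}, in which $K_n$ is replaced by $\mathbb G(n,p)$ and $1-\gamma$ by $p-\gamma$.

\subsection{Perfect packings}
Our proof shows that the uncovered edges support a balanced weighting. We have not shown that they form a quasirandom graph. The perfect packing results of~\cite{ABCT,ABCHPT} use this and finer properties of the unweighted process, so the argument given here does not as it stands replace the analysis on which they rely.

\end{document}
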